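\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\L}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\renewcommand{\c}{\vec{c}}
\newcommand{\x}{\vec{x}}
\newcommand{\y}{\vec{y}}
\newcommand{\s}{\vec{s}}
\newcommand{\w}{\vec{\omega}}
\newcommand{\de}{\vec{\delta}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
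\newcommand{\KKK}{\mathsf{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sCM}{\underline{\mathsf{CM}}^{\L}R}

\begin{document}

\title[Tilting via complete resolutions]{Tilting theory of Geigle-Lenzing complete intersections via complete resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herschend, Iyama, Minamoto and Oppermann proved that the stable category of graded Cohen-Macaulay modules over a Geigle-Lenzing complete intersection is equivalent to the bounded derived category of its CM-canonical algebra. We give a short proof, over any field and in any dimension and codimension, by writing down the inverse equivalence: it discards the summands of a minimal complete resolution whose degrees lie outside a fixed finite interval. The main point is that a non-zero minimal complete resolution cannot avoid this interval. The proof uses neither isolated singularities, nor generation by the residue field, nor Orlov's theorem. As a consequence, we recover the tilting bundle on a Geigle-Lenzing projective space.
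\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Geigle-Lenzing complete intersections}

A weighted projective line \cite{GL} is derived equivalent to a canonical algebra, and this fact links graded surface singularities with finite dimensional algebras. Herschend, Iyama, Minamoto and Oppermann \cite{HIMO} extended the link to all dimensions by means of the following rings.

Let $k$ be any field, $d\ge-1$ and $n\ge0$. Take positive integers $p_1,\ldots,p_n$ and linear forms $\ell_1,\ldots,\ell_n$ in $C=k[T_0,\ldots,T_d]$, any $d+1$ or fewer of which are linearly independent. The associated \emph{Geigle-Lenzing} (\emph{GL}) \emph{complete intersection} is the pair
\begin{align*}
R&=C[X_1,\ldots,X_n]/(X_i^{p_i}-\ell_i\mid1\le i\le n),\\
\L&=\langle\x_1,\ldots,\x_n,\c\rangle/\langle p_i\x_i-\c\mid1\le i\le n\rangle,
\end{align*}
with grading $\deg X_i=\x_i$ and $\deg T_j=\c$. These degrees generate a monoid $\L_+$, and $\x\le\y$ means $\y-\x\in\L_+$. The \emph{dualizing} and \emph{dominant} elements are
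\[\w=(n-d-1)\c-\sum_{i=1}^n\x_i,\qquad
\de=d\c+2\w=(n-d-2)\c+\sum_{i=1}^n(p_i-2)\x_i.\]
A finite subset $J\subset\L$ determines the matrix algebra $A^J=(R_{\x-\y})_{\x,\y\in J}$. The \emph{CM-canonical algebra} is $A^{\rm CM}=A^{[0,\de]}$, and the \emph{$d$-canonical algebra} is $A^{\rm ca}=A^{[0,d\c]}$.

\subsection*{Our results}

Our purpose is a short proof of the main theorem of \cite{HIMO} on the stable category $\sCM$ of $\L$-graded maximal Cohen-Macaulay modules.

\begin{theoremA}[Theorem~\ref{main}]
The category $\sCM$ has a tilting object with endomorphism algebra $A^{\rm CM}$, and there is a triangle equivalence $\Db(\modu A^{\rm CM})\simeq\sCM$.
\end{theoremA}

We obtain the same functor, tilting object and semiorthogonal decomposition as \cite{HIMO}, and in addition an explicit quasi-inverse. Let $\Phi$ send a module to its largest quotient concentrated in degrees $[0,\de]$. Applied to complete resolutions, $\Phi$ is left adjoint to the functor in Theorem~A. The theorem then reduces to two statements about degrees.
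\begin{itemize}
\item For a simple module with degree in $[0,\de]$, the summands added in passing from a free resolution to a complete one lie outside $[0,\de]$. This gives full faithfulness.
\item In a non-zero minimal complete resolution, a lowest generator among those with degree in $\L_+$ has its degree in $[0,\de]$. This gives density.
\end{itemize}

The other tilting theorem of \cite{HIMO} concerns the category $\coh\X$ of finitely generated $\L$-graded $R$-modules modulo finite dimensional ones. We deduce it from the first.

\begin{theoremB}[Theorem~\ref{sheaves}]
The object $\bigoplus_{\x\in[0,d\c]}\OO(\x)$ is tilting in $\Db(\coh\X)$, and there is a triangle equivalence $\Db(\modu A^{\rm ca})\simeq\Db(\coh\X)$.
\end{theoremB}

\subsection*{Earlier work}

For hypersurfaces ($n=d+2$), Theorem~A goes back to Ueda \cite{U} and Kussin-Lenzing-Meltzer \cite{KLM} for $d=1$, and to Futaki-Ueda \cite{FU}. The only proof of the general case known to us is that of \cite{HIMO}, which has four stages:
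\begin{itemize}
\item[(i)] an $\L$-graded version of Orlov's embedding \cite{O} of $\sCM$ into the derived category;
\item[(ii)] the theorem that $R$ has $\L$-isolated singularities, proved by passing from localizations of $R$ to orders whose global dimension is computed in \cite{IL};
\item[(iii)] the deduction from (ii) that finite dimensional modules generate $\sCM$ as a thick subcategory;
\item[(iv)] two inductions over $\L$, which build all simple modules from those in $[0,\de]$.
\end{itemize}
Our proof omits (i)--(iii), and replaces (iv) by the choice of one generator. Apart from textbook homological algebra, the equivalence needs only Buchweitz's description of stable morphisms by complete resolutions, which holds over every Gorenstein ring.

Several ideas are borrowed. The calculation in Lemma~\ref{degrees} is essentially the one behind (iv), and finite dimensional quotients by regular sequences appear in \cite{U,FU,HIMO}. Cutting a finite range of degrees out of a doubly infinite resolution is how Beilinson monads are obtained from resolutions over exterior algebras \cite{EFS,EES}. Proving density by showing that an orthogonal subcategory vanishes is the strategy of Kajiura-Saito-Takahashi \cite[Theorem 4.5]{KST}. The double truncation in Section~\ref{section: sheaves} follows \cite{O}. Theorem~B is due to Beilinson \cite{Be} for $n=0$ and to Geigle-Lenzing \cite{GL} for $d=1$, and Iyama-Lerner \cite{IL} proved it independently in terms of orders.

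\section{Preliminaries}

Modules over $R$ are finitely generated and $\L$-graded, and maps have degree zero. As in \cite{HIMO}, maps are composed from left to right. Put $\mm=\bigoplus_{\x>0}R_{\x}$ and $\DD=\Db(\modu^{\L}R)$. We write $\Hom_\KKK$ for homotopy classes of chain maps. For $J\subset\L$, with complement $J^c$, we use the following full subcategories.
\begin{itemize}
\item $\modu^JR$ consists of the modules concentrated in degrees $J$.
\item $\DD_J\subset\DD$ consists of the complexes with cohomology in $\modu^JR$.
\item $\PP_J$ and $\SS_J$ are the triangulated subcategories of $\DD$ generated by the $R(-\x)$ and by the $k(-\x)$, respectively, where $\x\in J$.
\end{itemize}

\subsection*{The grading group and duality}

An extra linear form of weight $1$ affects none of $R$, $\L$, $\L_+$ and $\w$. By completing the $\ell_i$ to a basis if necessary, we assume from now on that $n\ge d+1$.

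Each $\x\in\L$ has a unique \emph{normal form} $\sum_ia_i\x_i+a\c$ with $0\le a_i<p_i$. Put $\lfloor\x\rfloor=a$. Then $\x\ge0$ if and only if $\lfloor\x\rfloor\ge0$, and for arbitrary integers $b_i,b$ we have
\[\Big\lfloor\sum_ib_i\x_i+b\c\Big\rfloor=b+\sum_i\lfloor b_i/p_i\rfloor.\]
The \emph{height} is the homomorphism $\L\to\Z$ sending $\c$ to $p=p_1\cdots p_n$ and $\x_i$ to $p/p_i$. It is positive on $\L_+\setminus\{0\}$. Normal forms show that its fibres are finite, and that every element of sufficiently large height lies in $\L_+$. In particular, intervals in $\L$ are finite. For finite $J$, the algebra $A^J$ is triangular with diagonal entries $k$, so its global dimension is finite.

The monomials $\prod_iX_i^{a_i}$ with $0\le a_i<p_i$ form a basis of $R$ over $C$. Taking the coefficient of $\prod_iX_i^{p_i-1}$, a monomial of degree $\w+(d+1)\c$, gives a perfect pairing $R\times R\to C$. Hence
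\[(-)^\star:=\RHom_R(-,R)\simeq\RHom_C(-,C)(-\w-(d+1)\c).\]
Thus $R$ is Gorenstein, $(-)^\star$ is a duality of $\DD$, and the Koszul complex over $C$ yields
\begin{equation}\label{dual of k}
k^\star\simeq k(-\w)[-d-1].
\end{equation}

\subsection*{Complete resolutions}

A \emph{generator} of a complex $F$ of free modules is a member of a fixed homogeneous basis of some term $F^i$. The complex is \emph{minimal} if $\partial F\subset\mm F$. Put $F^*=\Hom_R(F,R)$. Since $R$ is Gorenstein, $F^*$ is acyclic whenever $F$ is.

Let $Q$ be a free resolution of a module $M$. A \emph{complete resolution} of $M$ is an acyclic complex $F$ of free modules with a chain map $F\to Q$ such that $F^i\to Q^i$ is bijective for $i\ll0$. A maximal Cohen-Macaulay module $M$ without free summands has a minimal complete resolution: splice its minimal free resolution with the dual of that of $\Hom_R(M,R)$. We always represent objects of $\sCM$ by modules without free summands.

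We use the graded form of the following results of Buchweitz, whose proofs are unchanged by the grading.

\begin{proposition}[{\cite[Theorem 4.4.1 and Chapters 5, 6]{Bu}}]\label{Buchweitz}
\leavevmode
\begin{itemize}
\item[(a)] The natural functor $\sCM\to\DD/\PP_\L$ is a triangle equivalence. We write $\rho\colon\DD\to\sCM$ for the resulting quotient functor.
\item[(b)] Let $F\to Q$ be a complete resolution of $M$. There is an isomorphism
\[\sHom(\rho M,\rho N)\simeq\Hom_\KKK(F,N),\]
natural in the bounded complex $N$. It identifies the action of $\rho$ on $\Hom_\DD(M,N)=\Hom_\KKK(Q,N)$ with restriction along $F\to Q$.
\end{itemize}
\end{proposition}

\section{Degrees in a minimal complete resolution}

From now on $I=[0,\de]$. The following property of this interval is the heart of the proof.

\begin{proposition}\label{window}
Let $F\neq0$ be a minimal acyclic complex of free modules. The number of generators of $F$ with degree in $I$ is finite and non-zero.
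\end{proposition}

We first make a calculation in $\L$. It is the only place where the independence condition on the $\ell_i$ enters.

\begin{lemma}\label{degrees}
Let $\x\in\L$.
\begin{itemize}
\item[(a)] Exactly one of $\x\le\de$ and $\x\ge\w$ holds.
\item[(b)] If $\x\in\L_+\setminus I$, then there is a homogeneous $R$-regular sequence in $\mm$ whose quotient ring $\overline R$ is concentrated in degrees $[0,\x]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\x=\sum_ia_i\x_i+a\c$ be the normal form. Put $K=\{i\mid a_i=p_i-1\}$ and $r=n-d-1$. Then
\[\lfloor\x-\w\rfloor=a+|K|-r\quad\text{and}\quad\lfloor\de-\x\rfloor=r-1-a-|K|.\]
These integers add up to $-1$, which proves (a).

For (b), choose an $r$-element set $H\subset\{1,\ldots,n\}$ which either contains $K$ or is contained in $K$. Put $\s=\sum_{i\in H}(p_i-1)\x_i$. Since $\x\ge0$, and $\x\ge\w$ by (a), we have
\[\lfloor\x-\s\rfloor=a-|H\setminus K|=\min\{a,\ a+|K|-r\}\ge0.\]
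So $\s\le\x$. The $d+1$ forms $\ell_j$ with $j\notin H$ are a basis of the linear forms in $C$, so we can eliminate $T_0,\ldots,T_d$ using $\ell_j=X_j^{p_j}$. This shows that $R$ is free over the polynomial ring $k[X_j\mid j\notin H]$. Hence $(X_j)_{j\notin H}$ is $R$-regular. The quotient is $k[X_i\mid i\in H]/(X_i^{p_i}\mid i\in H)$, which is concentrated in degrees $[0,\s]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{window}]
In a minimal acyclic complex no generator is a cycle, because all boundaries lie in $\mm F$. So if $F^i$ has a generator of degree $\x$, then $F^{i+1}$ has one of degree $<\x$. The same argument for $F^*$ shows that $F^{i-1}$ has one of degree $>\x$. Thus every $F^i$ is non-zero, and the least and the greatest height of its generators are both strictly decreasing functions of $i$. It follows that only finitely many generators have degree in $I$, and that the generators of $F^i$ have degree in $\L_+$ for $i\ll0$.

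Among the generators with degree in $\L_+$, choose one of least height. Call it $e$, and let $\x$ be its degree. Suppose that $\x\notin I$, and take $\overline R$ as in Lemma~\ref{degrees}(b). Reduction modulo a non-zerodivisor preserves acyclicity of complexes of free modules. So $F\otimes_R\overline R$ is a minimal acyclic complex over $\overline R$, and $e$ is not a cycle in it. Hence some generator, of degree $\y<\x$, occurs in $\partial e$ with a coefficient that is non-zero in $\overline R_{\x-\y}$. This forces $\x-\y\le\x$, that is, $\y\ge0$, contrary to the choice of $e$. Therefore $\x\in I$.
\end{proof}

\section{Tilting theory in the stable category}

For a module $M$, let $\Phi M$ be its quotient by the submodule generated by all $M_{\x}$ with $\x\notin I$. The functor $\Phi$ is left adjoint to the inclusion $\modu^IR\subset\modu^\L R$. Applying it termwise, we get
\begin{equation}\label{adjunction}
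\Hom_\KKK(\Phi F,N)=\Hom_\KKK(F,N)
\end{equation}
for any complex $F$ over $\modu^\L R$ and any complex $N$ over $\modu^IR$. Clearly $\Phi(R(-\x))=0$ for $\x\notin I$. If $M\in\modu^{\L_+}R$, then $\bigoplus_{\x\notin I}M_{\x}$ is already a submodule, so $\Phi M=\bigoplus_{\x\in I}M_{\x}$. Thus $\Phi$ is exact on $\modu^{\L_+}R$.

For $\x\in I$ put $U_{\x}=\Phi(R(-\x))$. Then $\Hom(U_{\x},N)=N_{\x}$ for $N\in\modu^IR$. So $U=\bigoplus_{\x\in I}U_{\x}$ is a projective generator of $\modu^IR$ with $\End(U)=A^{\rm CM}$, and
\begin{equation}\label{Morita}
\Hom(U,-)\colon\modu^IR\simeq\modu A^{\rm CM}.
\end{equation}

For subcategories $\UU,\VV$ of $\DD$, let $\UU*\VV$ consist of the middle terms of triangles with first term in $\UU$ and third term in $\VV$. We write it as $\UU\perp\VV$ when $\Hom_\DD(\UU,\VV)=0$. Parts (a)--(c) below form the full statement proved in \cite{HIMO}.

\begin{theorem}\label{main}
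For every GL complete intersection $(R,\L)$, the following hold.
\begin{itemize}
\item[(a)] The functor $\Db(\modu^IR)\to\DD$ is fully faithful with essential image $\DD_I$, and its composite with $\rho$ is a triangle equivalence $\Db(\modu^IR)\simeq\sCM$.
\item[(b)] There is a triangle equivalence $\Db(\modu A^{\rm CM})\simeq\sCM$ taking $A^{\rm CM}$ to $T^{\rm CM}=\rho U$. The object $T^{\rm CM}$ is tilting, with endomorphism algebra $A^{\rm CM}$.
\item[(c)] $\DD=\PP_{\L_+^c}\perp\DD_I\perp\PP_{\L_+}$ and $\DD_I=\DD_{\L_+}\cap(\DD_{-\L_+^c})^\star$.
\item[(d)] A quasi-inverse of the equivalence in {\rm(a)} takes $M$ to $\Phi F$, where $F$ is a minimal complete resolution of $M$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of {\rm(a)}, {\rm(b)} and {\rm(d)}]
Throughout, $N$ is an arbitrary bounded complex over $\modu^IR$.

\emph{Full faithfulness.} Let $S=k(-\x)$ with $\x\in I$. Let $P$ be the minimal free resolution of $k$, whose generators have degrees in $\L_+$, and put
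\[Q=P(-\x),\qquad G=P^*(\w-\x)[d+1].\]
Then $Q$ is a free resolution of $S$ lying in $\modu^{\L_+}R$, so $\Phi Q$ is a projective resolution of $S$ in $\modu^IR$. By \eqref{dual of k} we have $G\simeq S$, so there is a quasi-isomorphism $Q\to G$. Its shifted cone $F$ is acyclic and lies in a termwise split exact sequence
\[0\to G[-1]\to F\to Q\to0.\]
As $G$ is bounded below, $F$ is a complete resolution of $S$. The generators of $G$ have degrees $\le\x-\w$, and $\x-\w\not\ge0$ by Lemma~\ref{degrees}(a). Hence $\Phi G=0$ and $\Phi F=\Phi Q$. By \eqref{adjunction}, both maps
\[\Hom_\KKK(\Phi Q,N)\to\Hom_\KKK(Q,N)\to\Hom_\KKK(F,N)\]
are bijective. By Proposition~\ref{Buchweitz}(b), they are the maps
\[\Hom_{\Db(\modu^IR)}(S,N)\to\Hom_\DD(S,N)\to\sHom(\rho S,\rho N)\]
induced by our functors. The modules $S$ generate both $\Db(\modu^IR)$ and $\DD_I=\SS_I$ as triangulated categories. So both functors in (a) are fully faithful, and the first has essential image $\DD_I$.

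\emph{Density.} Now let $F$ be a minimal complete resolution of $M\in\sCM$. By Proposition~\ref{window}, $\Phi F$ is a bounded complex of projective objects of $\modu^IR$. Under Proposition~\ref{Buchweitz}(b), the projection $F\to\Phi F$ corresponds to a morphism $\eta\colon M\to\rho\Phi F$. By naturality, restriction along $\eta$ is the composite
\[\sHom(\rho\Phi F,\rho N)\simeq\Hom_\KKK(\Phi F,N)=\Hom_\KKK(F,N)\simeq\sHom(M,\rho N),\]
in which the first isomorphism is full faithfulness. So the cone $Z$ of $\eta$ satisfies $\sHom(Z,\rho N)=0$ for all $N$. If $F'$ is a minimal complete resolution of $Z$, we get
\[\Hom_\KKK(F',k(-\x)[i])=0\quad\text{for all $\x\in I$ and $i\in\Z$}.\]
By minimality, this says that $F'$ has no generator with degree in $I$. Proposition~\ref{window} gives $F'=0$. Hence $Z=0$, and $\eta$ is an isomorphism.

This proves (a) and (d). Part (b) follows from (a) and \eqref{Morita}, since $A^{\rm CM}$ has finite global dimension and is therefore a tilting object of $\Db(\modu A^{\rm CM})$.
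\end{proof}

\begin{example}
Let $d=-1$ and $n=1$, so that $R=k[X]/(X^p)$, $\L=\Z$ and $I=[0,p-2]$. For $0<a<p$, the generators of the minimal complete resolution of $R/(X^a)$ have degrees $\ldots,p+a,\,p,\,a,\,0,\,a-p,\ldots$. The functor $\Phi$ leaves the complex $U_a\to U_0$ if $a<p-1$, and $U_0$ alone if $a=p-1$.
\end{example}

Part (c) is a formal consequence of (a). We record the standard fact involved, in a form that also serves the next section.

\begin{lemma}\label{formal}
Let $\XX,\WW,\YY$ be triangulated subcategories which together generate $\DD$ as a triangulated category. Suppose that $\Hom(\XX,\WW)$, $\Hom(\XX,\YY)$ and $\Hom(\WW,\YY)$ vanish. Then
\[\DD=\XX\perp\WW\perp\YY,\qquad\XX={}^\perp\WW\cap{}^\perp\YY,\qquad\WW=\XX^\perp\cap{}^\perp\YY,\]
and the quotient functor induces an equivalence $\WW\simeq\DD/(\XX*\YY)$.
\end{lemma}

\begin{proof}
Let $\UU,\VV$ be triangulated subcategories with $\Hom(\UU,\VV)=0$. The triangles defining $\VV*\UU$ split, so $\VV*\UU\subset\UU*\VV$. By associativity of $*$, the category $\UU*\VV$ is then closed under extensions, hence triangulated. Inside it, $\UU={}^\perp\VV$ and $\VV=\UU^\perp$, and each of the two is equivalent to the quotient by the other (see \cite[Section 1]{O}). Apply this to the pairs $(\XX,\YY)$, $(\WW,\YY)$ and $(\XX,\WW*\YY)$.
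\end{proof}

We have $\Hom_\DD(R(-\y),M[i])=H^i(M)_{\y}$ and $\Hom_\DD(M,R(-\y)[i])=H^i(M^\star)_{-\y}$. Together with \eqref{dual of k}, this gives, for all $J\subset\L$,
\begin{gather}
\PP_J^\perp=\DD_{J^c},\qquad{}^\perp\PP_J=(\DD_{-J^c})^\star,\qquad(\SS_J)^\star=\SS_{\w-J},\label{perp}\\
\Hom_\DD(k(-\x),R(-\y)[i])=0\quad\text{unless }\x=\y+\w.\label{S to P}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(c)}]
By (a), each object of $\DD$ is isomorphic in $\DD/\PP_\L$ to an object of $\DD_I$. So $\PP_{\L_+^c}$, $\DD_I$ and $\PP_{\L_+}$ generate $\DD$. The last two lie in $\DD_{\L_+}=\PP_{\L_+^c}^\perp$. No element of $I$ is $\ge\w$, so $\Hom(\DD_I,\PP_{\L_+})=0$ by \eqref{S to P}. Both assertions now follow from Lemma~\ref{formal} and \eqref{perp}.
\end{proof}

\section{Tilting theory on Geigle-Lenzing projective spaces}\label{section: sheaves}

Let $\OO$ be the image of $R$ in $\coh\X$. For a Serre subcategory $\mathcal C$ of an abelian category $\mathcal B$, one has $\Db(\mathcal B)/\Db_{\mathcal C}(\mathcal B)\simeq\Db(\mathcal B/\mathcal C)$ by \cite[Theorem 3.2]{Mi}. In our case this reads $\DD/\SS_\L\simeq\Db(\coh\X)$.

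\begin{theorem}\label{sheaves}
We have $\DD=\SS_{\L_+}\perp\PP_{[0,d\c]}\perp\SS_{\L_+^c}$ and triangle equivalences
\[\Db(\modu A^{\rm ca})\simeq\PP_{[0,d\c]}\simeq\Db(\coh\X).\]
The object $T^{\rm ca}=\bigoplus_{\x\in[0,d\c]}\OO(\x)$ is tilting, with endomorphism algebra $A^{\rm ca}$.
\end{theorem}

\begin{proof}
Put $J=\{\y\mid\y\le d\c\}$. Lemma~\ref{degrees}(a), applied to $\y+2\w$, gives $J=\L_+^c-\w$. Hence $\Hom(\SS_{\L_+},\PP_{[0,d\c]})=0$ by \eqref{S to P}. The minimal free resolution of an object of $\DD_{\L_+}$ has generators only in degrees $\L_+$, so
\begin{equation}\label{D to S}
\Hom(\DD_{\L_+},\SS_{\L_+^c})=0.
\end{equation}
Thus the three subcategories satisfy the vanishing conditions of Lemma~\ref{formal}.

It remains to see that they generate $\DD$. For a bounded complex $M$, the components of degree $\ge\y$ form a subcomplex $M_{\ge\y}$ with finite dimensional quotient. Put
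\[M'=M_{\ge0},\qquad M''=\big((M'^\star)_{\ge-d\c}\big)^\star,\]
where $M'^\star$ is represented by a bounded complex. The second truncation keeps the degrees in $-J$ and removes those in $\w-\L_+$. So by \eqref{perp}, the cone of $M'\to M''$ lies in $\SS_{\L_+}$, and $M''\in\DD_{\L_+}\cap{}^\perp\PP_{J^c}$. Since also $M/M'\in\SS_{\L_+^c}$, it suffices to show that $M''\in\PP_{[0,d\c]}$.

Applying the degree shift $(\w)$ to Theorem~\ref{main}(c) gives
\[\DD=\PP_J\perp\SS_{I-\w}\perp\PP_{J^c},\]
and $I-\w\subset\L_+^c$ by Lemma~\ref{degrees}(a). In view of \eqref{D to S}, the object $M''$ is left orthogonal to the last two factors, so it lies in $\PP_J$. Its minimal free resolution is therefore bounded, with generators in degrees $J\cap\L_+=[0,d\c]$, as required.

Lemma~\ref{formal} now gives the decomposition and the equivalence $\PP_{[0,d\c]}\simeq\DD/\SS_\L$. The module $\bigoplus_{\x\in[0,d\c]}R(-\x)$ has endomorphism algebra $A^{\rm ca}$, so
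\[\PP_{[0,d\c]}\simeq\KKK^{\rm b}(\proj A^{\rm ca})\simeq\Db(\modu A^{\rm ca}),\]
and this module is a tilting object of $\PP_{[0,d\c]}$. Its image in $\coh\X$ is $T^{\rm ca}(-d\c)$, which proves the last assertion.
\end{proof}

\end{document}
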